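\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{Periodic solutions of resonant wave equations without elliptic functions or Nash--Moser iteration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This Note gives a short, self-contained proof of a theorem of Baldi and Berti \cite{BaB} on small time-periodic solutions of
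\be\label{main}
\square u+f(x,u)=0,\qquad u(t,0)=u(t,\pi)=0,
\ee
where $\square:=\partial_{tt}-\partial_{xx}$ and $f$ begins with $a_2u^2+a_3(x)u^3$ or with $a_4u^4$. The problem is completely resonant: all linear frequencies are integers, so the bifurcation equation is infinite dimensional. For a large set of frequencies $\om$ there are small divisors as well.

Periodic solutions with $\om$ in a null set were found in \cite{BP,BB,BB1}. Sets of asymptotically full measure at $\om=1$ were reached in \cite{GMP}, by resumming Lindstedt series, and in \cite{BB2}, by a Nash--Moser scheme. That scheme starts from a non-degenerate solution of the $0$th order bifurcation equation. In \cite{BaB} such solutions are obtained for the nonlinearities above by means of Jacobi elliptic functions, a Green operator, and inequalities for complete elliptic integrals. The variational method of \cite{BB3} dispenses with non-degeneracy for other classes of $f$, and also relies on Nash--Moser iteration.

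We simplify both halves of the proof.
\begin{itemize}
\item Sections \ref{cubic} and \ref{quartic} replace the argument of \cite{BaB}. The Hessian is negative in the direction of the solution, by homogeneity. In the cases that are hardest in \cite{BaB} it is positive on a hyperplane, so it has no kernel. One test function settles the remaining case, and the quartic problem reduces to the cubic one. No solution is computed.
\item Section \ref{small} replaces the Nash--Moser theorem that \cite{BaB} takes from \cite{BB2}. We subtract one scalar mass from the nonlinearity and place half of each small divisor on either side of it. The resulting map loses no derivatives, and the contraction principle applies.
\end{itemize}

No result from the references is used in the proofs, but several ideas come from them. The scalings and the limit of large $n$ are those of \cite{BB,BB1,BaB}. Separation of singular sites goes back to \cite{CW}. The non-resonance conditions, the estimate of products of two divisors and the splitting of modes used for analyticity are adapted from \cite{BB2}, where the divisors are estimated for the linearized operator. Counterterms, and the simultaneous solution of the range and bifurcation equations, appear in \cite{GMP}. Lemma \ref{multi} is an elementary form of paralinearization, which replaces Nash--Moser iteration in other problems in \cite{De,AS}. Counting negative directions by Jacobi's identity is classical, and smoothness of fixed points in a scale of spaces is in the spirit of \cite{VG}.

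\subsection{Main results}

After rescaling time, we seek even, $2\pi$-periodic solutions of
\be\label{omega}
\om^2u_{tt}-u_{xx}+f(x,u)=0,\qquad u(t,0)=u(t,\pi)=0.
\ee
Fix $s>1/2$. Let $X_{\s,s,n}$ consist of the functions $u=\sum_{l\ge0}\cos(lt)u_l(x)$, with $u_l\in H^1_0(0,\pi)$, that are $2\pi/n$-periodic in $t$ and satisfy
\[
\|u\|_{\s,s}^2:=\sum_{l\ge0}e^{2\s l}(l^{2s}+1)\|u_l\|_{H^1}^2<\infty .
\]
Let $E$ be the space of odd functions in $H^1(\T)$, and put
\[
(\cH_n\eta)(t,x):=\eta(nt+nx)-\eta(nt-nx),\qquad V_n:=\cH_nE,\qquad V:=V_1 .
\]
Thus $V$ is spanned by the solutions $\cos(lt)\sin(lx)$ of $\square v=0$. Brackets $\la\ \ra$ denote the mean of a function over its domain: $\T$, $(0,\pi)$ or $\Omega:=\T\times(0,\pi)$.

\begin{theorem}[Baldi--Berti]\label{thm}
Let $f(x,u)=\sum_{k\ge p}a_k(x)u^k$, where $a_p$ is constant, $a_k\in H^1(0,\pi)$ and $\sum_k\|a_k\|_{H^1}\rho^k<\infty$ for some $\rho>0$. Assume one of the following.
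\begin{itemize}
\item[(a)] $p=2$ and $(a_2,\la a_3\ra)\ne(0,0)$. In this case let
\[
s^*=\begin{cases}-1&\text{if }\la a_3\ra\ge\pi^2a_2^2/12,\\
\text{either of }\pm1&\text{if }0<\la a_3\ra<\pi^2a_2^2/12,\\
1&\text{if }\la a_3\ra\le0.\end{cases}
\]
\item[(b)] $p=4$, $a_4\neq0$, and $a_k(\pi-x)=(-1)^ka_k(x)$ for $k=5,6,7$. In this case let $s^*=1$ and $a_3:=0$.
\end{itemize}
Put $\om(\delta):=\sqrt{1-2s^*\delta^{2p-2}}$. For every sufficiently large $n$ there are $\delta_0,\bar\s>0$ and a $C^\infty$ curve $[0,\delta_0)\ni\delta\mapsto u_\delta\in X_{\bar\s/2,s,n}$ such that:
\begin{itemize}
\item[(i)] $\|u_\delta-\delta\bar v_n\|_{\bar\s/2,s}=O(\delta^2)$, where $\bar v_n\in V\cap X_{\bar\s,s,n}$ is non-zero and has minimal period $2\pi/n$;
\item[(ii)] $u_\delta(\om(\delta)t,x)$ is a classical solution of \eqref{main}, of period $2\pi/(n\om(\delta))$, for all $\delta$ in a Cantor set $\cC_n\subset[0,\delta_0)$ with
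\be\label{meas}
\lim_{\e\to0^+}\e^{-1}\,\mathrm{meas}\big(\cC_n\cap(0,\e)\big)=1 .
\ee
\end{itemize}
\end{theorem}

Let $\Pi_V$ be the $L^2$-projector onto the modes $\cos(lt)\sin(lx)$, let $\Pi_W:=I-\Pi_V$, and let $W$ be the range of $\Pi_W$. Define $\square^{-1}$ to vanish on $V$ and to multiply $\cos(lt)\sin(jx)$ by $(j^2-l^2)^{-1}$ for $j\ne l$. It is compact on $L^2$, since $|j^2-l^2|\ge j+l$.

Every $v\in V$ changes sign under $(t,x)\mapsto(t+\pi,\pi-x)$. Hence $\Pi_V$ annihilates $v^p$ and, in case (b), also $a_5v^5$, $a_6v^6$, $a_7v^7$. For $u=\delta v+\delta^pw$, with $v\in V$ and $w\in W$, this gives
\be\label{cancel}
\delta^{1-2p}\,\Pi_Vf(x,u)=\Pi_V\big(pa_pv^{p-1}w+a_3v^3\big)+O(\delta),
\ee
the left side being a power series in $\delta$. At lowest order \eqref{omega} therefore reads
\be\label{zero}
w=-a_p\square^{-1}v^p,\qquad -2s^*v_{tt}+\Pi_V\big(pa_pv^{p-1}w+a_3v^3\big)=0 .
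\ee
Eliminating $w$ gives the $0$th order bifurcation equation. Its solutions in $V_n$ are the critical points of
\[
\Phi_0:V_n\to\R,\qquad \Phi_0(v):=s^*\la v_t^2\ra-\frac{a_p^2}{2}\la v^p\square^{-1}v^p\ra+\frac14\la a_3v^4\ra .
\]
A critical point is \emph{non-degenerate} if its Hessian has trivial kernel. Theorem \ref{thm} follows from the next two statements.

\begin{proposition}\label{P1}
For all large $n$, $\Phi_0$ has a non-degenerate critical point in $V_n$ with minimal period $2\pi/n$.
\end{proposition}

\begin{proposition}\label{P2}
Any such critical point $\bar v$ gives rise to a curve $u_\delta$ satisfying (i) and (ii) with $\bar v_n=\bar v$.
\end{proposition}

\section{Case $f(x,u)=a_2u^2+a_3(x)u^3+O(u^4)$}\label{cubic}

We first let $n\to\infty$; this step holds for both values of $p$. Since $\la(\partial_t\cH_n\eta)^2\ra=2n^2\la\dot\eta^2\ra$, we have
\[
\Phi_0\big(n^{1/(p-1)}\cH_n\eta\big)=s^*n^{2p/(p-1)}\big[\,2\la\dot\eta^2\ra-s^*G_n(\eta)\big],
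\]
where $G_n(\eta):=\frac12a_p^2\la v^p\square^{-1}v^p\ra-\frac14\la a_3v^4\ra$ with $v=\cH_n\eta$.

\begin{lemma}\label{average}
On bounded subsets of $E$, the functionals $G_n$ converge in $C^2$ to
\[
G:=\frac{\pi^2a_p^2}{24}I_p^2-\frac{\la a_3\ra}{4}I_4,\qquad I_2:=2\la\eta^2\ra,\quad I_4:=2\la\eta^4\ra+6\la\eta^2\ra^2 .
\]
\end{lemma}

\begin{pf}
For $r=2,4$ the function $(\cH_1\eta)^r$ has mean $I_r$ on $\T^2$, because $\eta$ is odd. For bounded $\eta$ it stays in a compact subset of $C(\T^2)$. Approximating it by trigonometric polynomials and using the Riemann--Lebesgue lemma, we see that $(\cH_n\eta)^r\rightharpoonup I_r$ in $L^2(\Omega)$, uniformly in $\eta$. Now $\square^{-1}$ is compact, and $\square^{-1}1=x(\pi-x)/2$ has mean $\pi^2/12$. So $G_n\to G$ uniformly on bounded sets. These are homogeneous polynomials of degree $2p$, so their derivatives converge too, by polarization.
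\end{pf}

The Hessian of $2\la\dot\eta^2\ra-s^*G$ is a compact perturbation of an isomorphism. Its non-degenerate critical points therefore persist for large $n$, by the implicit function theorem. If such a point is positive on $(0,\pi)$, nearby functions have a non-zero first Fourier coefficient, and their images under $\cH_n$ have minimal period $2\pi/n$. Thus Proposition \ref{P1} holds as soon as
\be\label{goal}
2\la\dot\eta^2\ra-s^*G\ \text{ has a non-degenerate critical point, positive on }(0,\pi).
\ee

In case (a), $s^*G$ equals
\be\label{P}
P(\eta):=a\la\eta^2\ra^2+b\la\eta^4\ra,
\ee
with $b=-s^*\la a_3\ra/2$ and $a+b=s^*(\pi^2a_2^2-12\la a_3\ra)/6$. The choice of $s^*$ in Theorem \ref{thm} gives $b>0$ when $s^*=-1$, and $a+b>0$ when $s^*=1$. So \eqref{goal} follows from the next statement.

\begin{proposition}\label{ode}
If $b>0$ or $a+b>0$, then $\Psi(\eta):=2\la\dot\eta^2\ra-P(\eta)$ has a non-degenerate critical point $g\in E$ which is positive on $(0,\pi)$.
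\end{proposition}

We first construct $g$. The functional $P$ is positive somewhere: take $\eta$ with small support if $b>0$, and $\eta$ close to $\mathrm{sign}(\sin t)$ in $L^4$ if $a+b>0$. Being weakly continuous, $P$ attains a positive maximum on $\{\la\dot\eta^2\ra\le1\}$. Replacing the maximizer by its modulus on $[0,\pi]$, we may assume it is non-negative there. The Lagrange multiplier is positive by Euler's identity. Hence a positive multiple $g$ of the maximizer is a critical point of $\Psi$, that is,
\be\label{g}
\ddot g+\mu g+bg^3=0,\qquad\mu:=a\la g^2\ra .
\ee
By uniqueness for this ODE, $g>0$ on $(0,\pi)$, the zeros of $g$ and of $\dot g$ are simple, and $g$ is symmetric about every zero of $\dot g$. So $\pi/2$ is the only zero of $\dot g$ in $[0,\pi]$.

\subsection{Non-degeneracy of $g$}

Put $Lh:=\ddot h+(\mu+3bg^2)h$, so that $L\dot g=0$ and $Lg=2bg^3$. Let $h\in E$ be in the kernel of $D^2\Psi(g)$. Then $h$ is smooth and
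\be\label{h}
Lh+2a\la gh\ra g=0 .
\ee
We must show that $h=0$.

\begin{lemma}\label{test}
If $a>0$ and $b>0$, then $\la gh\ra=0$.
\end{lemma}

\begin{pf}
Let $\Gamma(t):=\int_0^t(g^2-\la g^2\ra)$, a periodic function, and let $e:=\dot g^2+\mu g^2+bg^4/2$, a constant. By \eqref{g},
\[
L(g^3)=6g\dot g^2-2\mu g^3,\qquad L(\dot g\Gamma)=2g\dot g^2-2(\mu g+bg^3)(g^2-\la g^2\ra).
\]
Subtracting, and eliminating $\dot g^2$ by means of $e$, we find
\[
L\psi=\big(4e-2\mu\la g^2\ra\big)g,\qquad\text{where}\quad\psi:=g^3-\dot g\Gamma+\Big(\la g^2\ra+\frac{2\mu}{b}\Big)g .
\]
Multiplying \eqref{h} by $\psi$ and averaging gives
\[
\big(4e-2\mu\la g^2\ra+2a\la g\psi\ra\big)\la gh\ra=0 .
\]
Averaging the definition of $e$ shows that $e>\mu\la g^2\ra>0$. Also $\la g\psi\ra>0$, because $-\la g\dot g\Gamma\ra=\frac12(\la g^4\ra-\la g^2\ra^2)\ge0$. So the first factor is positive.
\end{pf}

Set $\tilde a:=0$ if $a,b>0$, and $\tilde a:=a$ otherwise. By \eqref{h} and Lemma \ref{test}, $h$ is in the kernel of the quadratic form
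\[
Q(k):=\la\dot k^2-(\mu+3bg^2)k^2\ra-2\tilde a\la gk\ra^2 .
\]
The number $Q(g)$ is negative: it equals $-2b\la g^4\ra$ if $a,b>0$, and $-2\la\dot g^2\ra$ otherwise. Hence, for every $c\in\R$,
\be\label{neg}
k:=h-cg\qquad\text{satisfies}\qquad Q(k)=c^2Q(g)\le0 .
\ee
We compare this with Jacobi's identity. Suppose that $\ddot\varphi+q\varphi=0$, and that a smooth $k$ vanishes at $0$, at $\pi$ and at the zeros of $\varphi\not\equiv0$. Then $z:=k/\varphi$ is smooth, and integrating $\dot k^2-qk^2=\varphi^2\dot z^2+\frac{d}{dt}(\dot\varphi kz)$ gives
\[
\int_0^\pi(\dot k^2-qk^2)=\int_0^\pi\varphi^2\dot z^2 .
\]

If $b>0$, then $\tilde a\le0$. Choose $c$ so that $k(\pi/2)=0$, and take $\varphi=\dot g$, $q=\mu+3bg^2$. By \eqref{neg}, $k$ is a multiple of $\dot g$ on $[0,\pi]$. Since $k(0)=0\ne\dot g(0)$, we get $k=0$.

If $b\le0$, choose $c$ so that $\la gk\ra=0$, and take $\varphi=g$, $q=\mu+bg^2$. Then $Q(k)\ge\la\dot k^2-qk^2\ra$, so \eqref{neg} makes $k$ a multiple of $g$. Again $k=0$.

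In both cases \eqref{neg} now gives $c=0$, so $h=0$. This proves Proposition \ref{ode}, and Proposition \ref{P1} in case (a).

\section{Case $f(x,u)=a_4u^4+O(u^5)$}\label{quartic}

Here $s^*G=P^2$, with $P$ as in \eqref{P}, $b=\pi|a_4|/\sqrt6$ and $a=3b$. Let $g$ be given by Proposition \ref{ode}. Then $P(g)=\la\dot g^2\ra>0$, and we define $c>0$ by $2c^6P(g)=1$. By homogeneity, $cg$ is a critical point of $2\la\dot\eta^2\ra-P^2$, with Hessian
\[
D^2\Psi(g)-P(g)^{-1}\,DP(g)\otimes DP(g).
\]
Let $h$ be in its kernel. Euler's identity and $D\Psi(g)=0$ give
\[
D^2\Psi(g)[g,h]=-2DP(g)[h],\qquad DP(g)[g]=4P(g).
\]
Testing against $g$ therefore yields $-6DP(g)[h]=0$. So $h$ is in the kernel of $D^2\Psi(g)$, and $h=0$. This proves \eqref{goal}, and Proposition \ref{P1} in case (b).

\section{Small divisors}\label{small}

We prove Proposition \ref{P2}. Let $\|\cdot\|$ be a multiple of the $H^1(0,\pi)$ norm satisfying $\|c_1c_2\|\le\|c_1\|\|c_2\|$. The functions $\sin(jx)$ are an orthogonal basis of $H^1_0$. Put $[l]:=1+|l|$ and, for $\s,r\ge0$,
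\[
|u|_{\s,r}:=\sum_{l\in\Z}e^{\s|l|}[l]^r\|u_l\|,\qquad u=\sum_{l\in\Z}e^{ilt}u_l(x),\quad u_l\in H^1_0 .
\]
Let $\cA_{\s,r}$ be the corresponding Banach algebra of real functions that are even and $2\pi/n$-periodic in $t$. We write $Y_\s:=\cA_{\s,1}$, with norm $|\cdot|_\s$. It embeds in $X_{\s',s,n}$ for $\s'<\s$.

We introduce a mass $m$ as a second parameter and put $\lambda:=(\delta,m)$, with $|\delta|<1/4$ and $|m|<1/8$. Constants $C$ are independent of $\lambda$, $\s$ and the Fourier indices.

\subsection{An estimate without loss of derivatives}

Let $\alpha:=1/48$ and $D_{lj}(\delta,m):=j^2-\om^2l^2+m$. Fix a smooth $\chi:\R\to[0,1]$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. Define
\[
\chi_l(\lambda):=\prod_{1\le k\le|l|}\ \prod_{j\ge1,\,j\ne k}\chi\big([k]^{2\alpha}D_{kj}(\delta,m)\big)\,\chi\big([k]^{2\alpha}D_{kj}(\delta,0)\big).
\]
The factors with $j>2k$ equal $1$. Let $A=A(\lambda)$ and $B=B(\lambda)$ multiply $e^{ilt}\sin(jx)$ by
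\[
\begin{array}{lll}
A_{lj}:=\chi_l|D_{lj}|^{-1/2},\quad&B_{lj}:=\mathrm{sign}(D_{lj})A_{lj}\quad&\text{if }j\ne|l|,\\[3pt]
A_{lj}:=1/j,&B_{lj}:=s^*/(2j)&\text{if }j=|l|,
\end{array}
\]
the first line being $0$ where $\chi_l=0$. Thus $AB=(-2s^*\partial_{tt})^{-1}$ on $V$. If all $\chi_l$ equal $1$, then $AB=(\om^2\partial_{tt}-\partial_{xx}+m)^{-1}$ on $W$. We write $A_l$, $B_l$ for the operators induced on $H^1_0$ in the time mode $l$.

Call $(l,j)$ \emph{singular} if $j\ne|l|$, $\chi_l\ne0$ and $\big|j-\om|l|\big|<\frac12[l]^{-1/2}$. Each $l$ has at most one singular $j$. We have
\be\label{symbol}
|A_{lj}|,\,|B_{lj}|\le\begin{cases}C[l]^{\alpha}&\text{always},\\ C[l]^{-1/4}&\text{if $(l,j)$ is not singular}.\end{cases}
\ee
Indeed, for $j\ne|l|$ and $\chi_l\ne0$ we have $|D_{lj}|\ge\frac12[l]^{-2\alpha}$. If moreover $(l,j)$ is not singular, then $|D_{lj}|\ge\frac18[l]^{1/2}$, because $j+\om|l|\ge[l]/2$.

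The symbols are smooth in $\lambda$, and each derivative is bounded by a power of $[l]$, uniformly in $j$. Together with \eqref{symbol}, this shows that $A$ and $B$ are:
\begin{itemize}
\item[(M1)] bounded from $\cA_{\s,r+1}$ to $\cA_{\s,r}$, and continuous in this operator norm at $\lambda=0$, uniformly in $\s$;
\item[(M2)] $C^\infty$ functions of $\lambda$ with values in $\mathcal L(\cA_{\s,r},\cA_{\s',r'})$ whenever $\s'<\s$.
\end{itemize}

\begin{lemma}\label{sep}
Let $\delta\ne0$ and $c\in H^1(0,\pi)$. If $l\ne k$, or if $\la c\ra=0$, then
\[
\|B_l\,c\,A_k\|_{\mathcal L(H^1_0)}\le C|\delta|^{-1/2}[l-k]^{1/2}\|c\| .
\]
\end{lemma}

\begin{pf}
Put $d:=|l-k|$ and $\ell:=\max([l],[k])$. By \eqref{symbol} the norm is at most $C\ell^{2\alpha}\|c\|$, which suffices if $d\ge\ell/2$. So assume $[l],[k]>\ell/2>d$. Split $B_l$ and $A_k$ into their singular and non-singular parts. The products with a non-singular factor are bounded by $C\ell^{\alpha-1/4}\|c\|$. It remains to treat the product of the two singular parts, when both are present.

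If $l=k$, both act on the same mode $\sin(jx)$, with $j\ge\ell/C$. Since $\la c\ra=0$, integration by parts gives
\[
\Big|\int_0^\pi c\sin^2(jx)\Big|=\frac12\Big|\int_0^\pi c\cos(2jx)\Big|\le\frac{C\|c\|}{j}.
\]
So the product is bounded by $C\ell^{2\alpha-1}\|c\|$.

If $l\ne k$, then $\om l$ and $\om k$ are both within $\ell^{-1/2}$ of an integer. Hence $|i-\om d|\le2\ell^{-1/2}$, where $i\ge1$ is the integer nearest to $\om d$. If $i=d$, then $|i-\om d|\ge|\om-1|\ge\delta^6/2$. If $i\neq d$, then $d\le|l|$ and $\chi_l\ne0$ give
\[
|i-\om d|=\frac{|D_{di}(\delta,0)|}{i+\om d}\ge\frac1{Cd^2}.
\]
Either way $\ell\le C\delta^{-12}d^4$, so $\ell^{2\alpha}\le C|\delta|^{-1/2}d^{1/6}$.
\end{pf}

The one interaction excluded in Lemma \ref{sep} is removed by the mass
\[
M(u):=\la\partial_uf(x,u)\ra .
\]
Indeed $f(x,u)-M(u)u=\sum_{r\ge p}N_{a_r}(u,\dots,u)$, where
\be\label{N}
N_c(u_1,\dots,u_r):=c\,u_1\cdots u_r-\sum_{i=1}^r\Big\la c\prod_{j\ne i}u_j\Big\ra u_i .
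\ee

\begin{lemma}\label{multi}
For $\delta\ne0$, $r\ge2$ and $c\in H^1(0,\pi)$,
\[
\big|B\,N_c(Ay_1,\dots,Ay_r)\big|_\s\le C^r|\delta|^{-1/2}\|c\|\prod_{i=1}^r|y_i|_\s .
\]
\end{lemma}

\begin{pf}
The norm is an $\ell^1$ sum over time modes. So we may take $y_i=e^{ik_it}\varphi_i(x)$ with $\|\varphi_i\|=1$ and, by symmetry, $|k_1|$ maximal. All non-zero terms in \eqref{N} have time frequency $l:=\sum k_i$. Since $e^{\s|l|}[l]\le r[k_1]\prod e^{\s|k_i|}$, it suffices to bound the $H^1$ norm of the result by $C^r|\delta|^{-1/2}\|c\|\Theta$, where $\Theta:=\prod_{i\ge2}[k_i]$.

Put $\tilde c:=c\prod_{i\ge2}A_{k_i}\varphi_i$, so that $\|\tilde c\|\le C^r\|c\|\Theta^\alpha$. The product in \eqref{N} and the term $i=1$ together contribute
\[
B_l\,\tilde c\,A_{k_1}\varphi_1\quad\text{if }l\ne k_1,\qquad\qquad B_l(\tilde c-\la\tilde c\ra)A_{k_1}\varphi_1\quad\text{if }l=k_1 .
\]
As $[l-k_1]\le\Theta$, Lemma \ref{sep} bounds this by $C^r|\delta|^{-1/2}\|c\|\Theta^{1/2+\alpha}$.

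A term with $i\ge2$ vanishes unless $\sum_{j\ne i}k_j=0$. In that case $[k_1]\le\Theta$ and $[l]=[k_i]\le\Theta$, so \eqref{symbol} bounds it by $C^r\|c\|\Theta^{3\alpha}$.
\end{pf}

\subsection{The fixed point}

For $y\in Y_\s$ set $v:=A\Pi_Vy$, $w:=A\Pi_Wy$ and $u:=\delta v+\delta^pw$. Define
\[
F(\lambda,y):=-BZ,\qquad Z:=\delta^{1-2p}\,\Pi_Vf(x,u)+\delta^{-p}\,\Pi_W\big(f(x,u)-M(u)u\big).
\]
Applying $A$ to the equation $y=F(\lambda,y)$, we see that
\be\label{solves}
u\text{ solves \eqref{omega}, provided }y=F(\lambda,y),\ m=M(u)\text{ and all }\chi_l(\lambda)=1 .
\ee
By \eqref{cancel}, $Z$ is an analytic function of $(\delta,v,w)$ with values in $\cA_{\s,0}$, for $v,w$ bounded in $\cA_{\s,0}$ and $\delta$ small, with bounds uniform in $\s$. At $\delta=0$ it is the polynomial
\[
Z_0=\Pi_V(pa_pv^{p-1}w+a_3v^3)+a_pv^p .
\]
Since $\chi_l(0)=1$, the equation $y=F(0,y)$ is system \eqref{zero}.

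\begin{lemma}\label{cont}
Fix a ball of $Y_\s$ centered at $0$. For small $\lambda$, the map $F(\lambda,\cdot)$ is $C^1$ from this ball to $Y_\s$, and it tends to $F(0,\cdot)$ in $C^1$ as $\lambda\to0$. For a given radius, this holds uniformly in $\s$.
\end{lemma}

\begin{pf}
The operator $B\Pi_V:\cA_{\s,0}\to Y_\s$ is bounded and independent of $\lambda$. So the claim for $\Pi_VF$ follows from (M1) and the analyticity of $Z$.

Next, with $z:=v+\delta^{p-1}w$,
\[
\Pi_WF=-\Pi_W\sum_{r\ge p}\delta^{r-p}B\,N_{a_r}(z,\dots,z).
\]
All terms other than $BN_{a_p}(v,\dots,v)$ carry a factor $\delta$. By Lemma \ref{multi} their sum is $O(|\delta|^{1/2})$ in $C^1$. The remaining term contributes $-B(a_pv^p)$. Here $y\mapsto v$ is bounded from $Y_\s$ to $\cA_{\s,2}$ and independent of $\lambda$, so (M1) applies.
\end{pf}

Let $\bar v$ be as in Proposition \ref{P2}, and put $\bar w:=-a_p\square^{-1}\bar v^p$. By \eqref{zero} we have $\bar v_{tt}\in L^2$, so $\bar v\in\cA_{0,0}$ by the Cauchy--Schwarz inequality. Using \eqref{zero} again gives $\bar v,\bar w\in Y_0$. Hence $\bar y:=-B(0)Z_0(\bar v,\bar w)$ is a non-zero fixed point of $F(0,\cdot)$ in $Y_0$, and $A(0)\bar y=\bar v+\bar w$. Put $K:=D_yF(0,\bar y)$.

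\begin{lemma}\label{inverse}
There is $\s_0>0$ such that $\bar y\in Y_{\s_0}$ and $I-K$ is invertible on $Y_\s$, uniformly for $0\le\s\le\s_0$.
\end{lemma}

\begin{pf}
At $\lambda=0$ the symbols of $A$ and $B$ are at most $C(j+|l|)^{-1/2}$. So these operators are compact on $Y_\s$. Separating the modes $|l|\le N$ from the others gives
\be\label{split}
|Bz|_\s\le e^{\s N}|Bz|_0+CN^{-1/2}|z|_\s .
\ee
This inequality and the algebra property also hold with the bounded weight $e^{\s\min(|l|,J)}$ in place of $e^{\s|l|}$. Let $\phi(\s)$ be the norm of $\bar y$ with that weight, and let $R:=\phi(0)=|\bar y|_0$. Since $Z_0$ has degree at most $4$,
\[
\phi(\s)\le e^{\s N}R+CN^{-1/2}(1+\phi(\s))^4 .
\]
Choose $N$ with $CN^{-1/2}(1+2R)^4<R/2$, and then $\s_0$ with $e^{\s_0N}\le3/2$. The continuous function $\phi$ cannot take the value $2R$ on $[0,\s_0]$. Letting $J\to\infty$ gives $|\bar y|_{\s_0}\le2R$.

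If $h=Kh$, then $Ah$ solves the linearization of \eqref{zero}. So $\Pi_VAh\in V_n$ is in the kernel of $D^2\Phi_0(\bar v)$, and $h=0$. Since $K$ is compact, $I-K$ is invertible on each $Y_\s$ with $\s\le\s_0$. Finally, \eqref{split} with a large $N$ gives $|Kh|_\s\le\frac12|h|_\s+C|h|_0$. Hence
\[
|h|_\s\le2|(I-K)h|_\s+C|h|_0\le C|(I-K)h|_\s ,
\]
where the last step uses invertibility on $Y_0$.
\end{pf}

\begin{lemma}\label{fixed}
For $\lambda$ near $0$, the map $F(\lambda,\cdot)$ has a fixed point $y(\lambda)\in Y_{\s_0}$, with $y(0)=\bar y$. The function $\lambda\mapsto y(\lambda)\in Y_\s$ is $C^\infty$ for every $\s<\s_0$.
\end{lemma}

\begin{pf}
Put $T(\lambda,y):=y-(I-K)^{-1}(y-F(\lambda,y))$, so that
\[
D_yT=(I-K)^{-1}(D_yF-K).
\]
By Lemmas \ref{cont} and \ref{inverse}, there is a small closed ball of $Y_{\s_0}$ around $\bar y$ with the following properties for all small $\lambda$: it is mapped into itself by $T(\lambda,\cdot)$, and on it $\|D_yT\|_{\mathcal L(Y_\s)}\le\frac12$ for every $\s\in[0,\s_0]$. The contraction principle gives $y(\lambda)$.

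By (M2) and the analyticity of $Z$, the map $T$ is $C^\infty$ in $(\lambda,y)$ from $Y_\s$ to $Y_{\s'}$ whenever $\s'<\s\le\s_0$. Thus for $\s<\s_0$,
\[
|y(\lambda')-y(\lambda)|_\s\le2\,|T(\lambda',y(\lambda))-T(\lambda,y(\lambda))|_\s=O(|\lambda'-\lambda|).
\]
Put $S(\lambda):=D_yT(\lambda,y(\lambda))$ and $U:=(I-S)^{-1}$, which has norm at most $2$ on every $Y_\s$. Taylor's formula for $T$ now shows that $y$ is differentiable in every $Y_{\s}$ with $\s<\s_0$, and
\[
\partial_\lambda y=U(\lambda)\,\partial_\lambda T(\lambda,y(\lambda)).
\]
Suppose that $y$ is $C^k$ in all these spaces, for some $k\ge0$. Then $S$ is $C^k$ with values in $\mathcal L(Y_\s,Y_{\s'})$ for all $\s'<\s<\s_0$. So is $U$, by the identity $U(\lambda')-U(\lambda)=U(\lambda')(S(\lambda')-S(\lambda))U(\lambda)$ and its consequence $\partial_\lambda U=U(\partial_\lambda S)U$, applied with intermediate values of $\s$. Hence $y$ is $C^{k+1}$.
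\end{pf}

Let $u(\delta,m)$ be the function $u$ associated with $y(\delta,m)$. By (M2) it is smooth with values in $Y_\s$ for $\s<\s_0$. Since $u(0,m)=0$, the scalar equation $m=M(u(\delta,m))$ has a smooth solution $m(\delta)$ with $m(0)=0$, by the implicit function theorem. Define
\[
u_\delta:=u(\delta,m(\delta)),\qquad\bar\s:=\s_0/2 .
\]
Then $u_\delta/\delta$ is smooth and equals $\bar v$ at $\delta=0$. This proves (i).

\subsection{The Cantor set}

For a small $\delta_0$, let $\cC$ be the set of $\delta\in[0,\delta_0/2]$ such that
\be\label{mel}
|D_{lj}(\delta,m)|\ge[l]^{-2\alpha}\qquad\text{for all }l,j\ge1,\ j\ne l,\ m\in\{0,m(\delta)\}.
\ee
For $\delta\in\cC$ all $\chi_l$ equal $1$, so $u_\delta$ solves \eqref{omega} by \eqref{solves}. The solution is classical, because $u_{xx}=\om^2u_{tt}+f(x,u)$ is analytic in $t$ with values in $H^1_0$.

Put $q:=2p-2$, and suppose that \eqref{mel} fails for the pair $(l,j)$ at some $\delta\in[\e/2,\e]$, with $\e$ small. Then $|j^2-\om^2l^2|\le9/8$, so $|j-\om l|\le1/2$. Therefore
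\[
1\le|j-l|\le C\e^ql .
\]
Thus $l\ge\e^{-q}/C$, and each $l$ admits at most $C\e^ql$ values of $j$. For these $l$, and for both choices of $m$, the derivative
\[
\frac{d}{d\delta}D_{lj}=2qs^*\delta^{q-1}l^2+O(1)
\]
has constant sign on $[\e/2,\e]$ and modulus at least $\e^{q-1}l^2/C$. So each pair removes a set of length at most $C\e^{1-q}l^{-2-2\alpha}$, and
\[
\mathrm{meas}\big([\e/2,\e]\setminus\cC\big)\le C\e\sum_{l\ge\e^{-q}/C}l^{-1-2\alpha}\le C\e^{1+2\alpha q}.
\]
Summing over dyadic intervals gives \eqref{meas} for $\cC$.

The set $\cC$ is compact. It is nowhere dense, since it omits every $\delta>0$ with $\om(\delta)$ rational. Its perfect kernel $\cC_n$ differs from it by a countable set, and is the required Cantor set. This proves (ii), and completes the proofs of Proposition \ref{P2} and Theorem \ref{thm}.

\end{document}
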